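\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\W}{{\mathscr W}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\conc}{{}^\frown}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{Colouring a successor of a regular by two walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that $\Pr_1(\lambda,\lambda,\lambda,\partial)$ holds when
$\partial$ is regular and uncountable, $\lambda=\partial^+$, and $\lambda$
has a non-reflecting stationary set of ordinals of cofinality $<\partial$.
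We give a short, self-contained proof. It yields all $\lambda$ colours at
once, using only the definition of minimal walks and Fodor's lemma.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We give a short proof of the main theorem of Shelah \cite{Sh:1163}, a strong
colouring theorem for the successor of a regular uncountable cardinal
$\partial$.

For the background on $\Pr_1$ see \cite[Ch.~III, \S4]{Sh:g} and the
introduction of \cite{RZ2}. By \cite{Sh:572},
$\Pr_1(\theta^{++},\theta^{++},\theta^{++},\theta)$ holds for every regular
$\theta$. Rinot \cite{Ri14} obtained $\Pr_1(\lambda,\lambda,\lambda,\theta)$
for regular $\theta,\lambda$ with $\theta^+<\lambda$ from a non-reflecting
stationary subset of $\lambda$ whose members have cofinality $\ge\theta$.
These results leave out $\Pr_1(\partial^+,\partial^+,\partial^+,\partial)$.
Shelah derives it in \cite{Sh:1163} from a non-reflecting stationary set of
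ordinals of cofinality $<\partial$. Rinot and Zhang derive it from the stick
principle at $\partial^+$ in \cite{RZ1}, and from $\square(\partial^+)$ in
\cite{RZ2}.

The closest earlier proofs are those of \cite{Sh:1163} and \cite{RZ2}; the
second streamlines the method of the first. Both have three parts.
\begin{enumerate}
\item[(i)] The ordinals are labelled according to a partition into
stationary sets. The first point of a walk with maximal label is shown to be
constant, and large, on suitable rectangles. (Such a property is called
${\rm U}_1$ in \cite{RZ2}.)
\item[(ii)] The constant values generate a $\partial$-complete filter. A
generic ultrapower shows that there are $\partial$ disjoint positive sets,
and this gives $\partial$ colours.
\item[(iii)] A further argument raises the number of colours to
$\lambda=\partial^+$.
\end{enumerate}

We keep three ideas from \cite{Sh:1163}: stopping at the first maximum,
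bounding the lower end of the walk by means of a point of small cofinality,
and taking the union of fewer than $\partial$ counterexamples. We make two
changes.

In (i) we drop the labels and use the weights underlying Todor\v{c}evi\'c's
function $\rho_1$ from \cite{To87}, the paper which introduced walks. A heavy
step is then available at every point of cofinality $\partial$. So no
stationary set has to be partitioned, the upper end of the walk needs no
uniformization, and the walk is cut at two points rather than three.

In place of (ii) and (iii) we take a second walk, from the point found in (i)
to a fixed ordinal, and read off its $n$-th point for a fixed $n$. This gives
$\lambda$ colours directly, with no forcing. The argument is of the type
introduced by Ulam \cite{Ul30} and Hajnal \cite{Ha69}. Inamdar and Rinot have
used walks to obtain the maximal number of disjoint positive sets for complete
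ideals \cite{IR2} and for indecomposable ideals \cite{IR3}. We claim no
novelty for such a splitting in itself; the point is that the case needed here
has a proof of a few lines. None of the results just mentioned is used below.

We use the definition in the two-sided form of \cite{Sh:1163}.

\begin{definition}\label{pr1}
For cardinals $\sigma,\partial\le\lambda$ with $\partial$ infinite,
$\Pr_1(\lambda,\lambda,\sigma,\partial)$ says that for some
$\bfc:[\lambda]^2\to\sigma$, whenever (a) holds so does (b):
\begin{enumerate}
\item[(a)] $j<\sigma$, $\mathbf i_0,\mathbf i_1<\partial$, and
$\zeta^\iota_{\alpha,i}$ (for $\iota<2$, $\alpha<\lambda$,
$i<\mathbf i_\iota$) are pairwise distinct ordinals below $\lambda$;
\item[(b)] for some $\alpha_0<\alpha_1<\lambda$, all $i_0<\mathbf i_0$ and
$i_1<\mathbf i_1$ satisfy
\[
\zeta^0_{\alpha_0,i_0}<\zeta^1_{\alpha_1,i_1}
\quad\text{and}\quad
\bfc\{\zeta^0_{\alpha_0,i_0},\zeta^1_{\alpha_1,i_1}\}=j.
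\]
\end{enumerate}
\end{definition}

\begin{notation}
1) $\otp(A)$ is the order type of a set $A$ of ordinals, and $\conc$ is
concatenation of sequences.

\noindent
2) A set $\W$ reflects in $\gamma$ when $\cf(\gamma)>\aleph_0$ and
$\W\cap\gamma$ is stationary in $\gamma$.
\end{notation}

\section{The colouring theorem}

\begin{theorem}[Shelah \cite{Sh:1163}]\label{main}
Assume:
\begin{enumerate}
\item[(a)] $\lambda=\partial^+$;
\item[(b)] $\partial$ is regular and uncountable;
\item[(c)] $\W\subseteq\{\delta<\lambda:\cf(\delta)<\partial\}$ is stationary
in $\lambda$ and does not reflect in any $\gamma<\lambda$.
\end{enumerate}
Then $\Pr_1(\lambda,\lambda,\sigma,\partial)$ holds whenever
$0<\sigma\le\lambda$. In particular, both
$\Pr_1(\lambda,\lambda,\partial,\partial)$ and
$\Pr_1(\lambda,\lambda,\lambda,\partial)$ hold.
\end{theorem}

\begin{remark}
Stage A sets up the walks. Stage B replaces part (i) above, and Stage C
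replaces parts (ii) and (iii). Stage D defines the colouring and checks
Definition~\ref{pr1}.
\end{remark}

\begin{proof}\leavevmode

\stage{A} Walks.

We may assume that $\W$ consists of non-zero limit ordinals. Put
$e_{\gamma+1}=\{\gamma\}$. For a non-zero limit $\gamma<\lambda$ let
$e_\gamma$ be a club of $\gamma$ of order type $\cf(\gamma)$ which misses
$\W$. (If $\cf(\gamma)=\aleph_0$ use successor ordinals; otherwise use (c).)
As $\otp(e_\gamma)\le\partial$, we have $\otp(e_\gamma\cap\delta)<\partial$
whenever $\delta<\gamma$. From this and the closure of $e_\gamma$ we get:
\begin{enumerate}
\item[$\odot_1$] if $\delta<\gamma<\lambda$, and $\delta\in\W$ or
$\cf(\delta)=\partial$, then $e_\gamma\cap\delta$ is bounded in $\delta$.
\end{enumerate}

For $\zeta\le\xi<\lambda$, the \emph{walk} from $\xi$ to $\zeta$ visits the
points
\[
\xi=\gamma_0>\gamma_1>\dots>\gamma_k=\zeta,
\qquad\text{where }\gamma_{\ell+1}=\min(e_{\gamma_\ell}\setminus\zeta).
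\]
We write $\gamma_\ell(\xi,\zeta)$ for $\gamma_\ell$. The pairs
$(\gamma_\ell,\gamma_{\ell+1})$ are its \emph{steps}, and $w(\xi,\zeta)$ is the
finite sequence of these steps. We need one standard property of walks.
\begin{enumerate}
\item[$\odot_2$] Let $\delta\in\W$ or $\cf(\delta)=\partial$, and let
$t\subseteq[\delta,\lambda)$ have size $<\cf(\delta)$. Then there is
$\eta<\delta$ such that for all $\xi\in t$ and $\zeta\in[\eta,\delta)$,
\[
w(\xi,\zeta)=w(\xi,\delta)\conc w(\delta,\zeta).
\]
\end{enumerate}
[Why? The walks from members of $t$ to $\delta$ visit fewer than $\cf(\delta)$
points $\gamma>\delta$. By $\odot_1$ there is $\eta<\delta$ with
$e_\gamma\cap\delta\subseteq\eta$ for all these $\gamma$. If
$\zeta\in[\eta,\delta)$ then $e_\gamma\setminus\zeta=e_\gamma\setminus\delta$
for each of them. So the walk from $\xi\in t$ to $\zeta$ follows the walk to
$\delta$ until it arrives at $\delta$.]

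\stage{B} The heaviest step.

The \emph{weight} of a step $(\gamma,\gamma')$ is
$\otp(e_\gamma\cap\gamma')$, an ordinal $<\partial$. For $\zeta<\xi<\lambda$
let $g(\xi,\zeta)$ be the starting point of the first step of maximal weight
in $w(\xi,\zeta)$. Note that $g(\xi,\zeta)>\zeta$.

Let $\bfT$ be the set of sequences
$\bar t=\langle t_\alpha:\alpha<\lambda\rangle$ with
$t_\alpha\subseteq[\alpha,\lambda)$ and $|t_\alpha|<\partial$ for all
$\alpha$. Let $f$ be a function defined on the pairs $(\xi,\zeta)$ with
$\zeta<\xi<\lambda$. We say that $f$ \emph{attains} $x$ on $\bar t$ when there
are $\alpha<\beta<\lambda$ such that $t_\alpha\subseteq\beta$ and
$f(\xi,\zeta)=x$ for all $\xi\in t_\beta$ and $\zeta\in t_\alpha$.
\begin{enumerate}
\item[$\boxplus$] If $\bar t\in\bfT$ and $\alpha_*<\lambda$, then $g$ attains
on $\bar t$ some ordinal $>\alpha_*$.
\end{enumerate}
[Why? Let $E$ be the club of those $\delta\in(\alpha_*,\lambda)$ such that
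$t_\alpha\subseteq\delta$ for all $\alpha<\delta$. If $\delta\in\W\cap E$ then
$|e_\delta|<\partial$, so the walks from $\delta$ to members of
$\bigcup_{\alpha\in e_\delta}t_\alpha$ have fewer than $\partial$ steps
altogether. Their weights are therefore bounded below $\partial$. Since
$|\W\cap E|>\partial$, there are $\varepsilon<\partial$ and a set
$U\subseteq\W\cap E$ of order type $\partial$ such that:
\begin{enumerate}
\item[$(*)_1$] if $\delta\in U$, $\alpha\in e_\delta$ and $\zeta\in t_\alpha$,
then all steps of $w(\delta,\zeta)$ have weight $<\varepsilon$.
\end{enumerate}
Let $\beta=\sup(U)$, so $\beta<\lambda$ and $\cf(\beta)=\partial$. As
$|t_\beta|<\partial$, by increasing $\varepsilon$ we may also assume:
\begin{enumerate}
\item[$(*)_2$] if $\xi\in t_\beta$, then all steps of $w(\xi,\beta)$ have
weight $<\varepsilon$.
\end{enumerate}
Let $\eta_1<\beta$ be given by $\odot_2$ for $\beta$ and $t_\beta$. Choose
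$\delta\in U$ above $\eta_1$ with $\otp(e_\beta\cap\delta)\ge\varepsilon$. Let
$\eta_2<\delta$ be given by $\odot_2$ for $\delta$ and $\{\beta\}$, and choose
$\alpha\in e_\delta$ above $\eta_1$ and $\eta_2$. Then
$t_\alpha\subseteq[\alpha,\delta)\subseteq\beta$, and for all $\xi\in t_\beta$
and $\zeta\in t_\alpha$,
\[
w(\xi,\zeta)=w(\xi,\beta)\conc w(\beta,\delta)\conc w(\delta,\zeta).
\]
By $(*)_1$ and $(*)_2$, every step in the two outer pieces has weight
$<\varepsilon$. The first step of the middle piece has weight
$\otp(e_\beta\cap\delta)\ge\varepsilon$. Hence
$g(\xi,\zeta)=g(\beta,\delta)$. This value does not depend on $\xi$ or
$\zeta$, and it exceeds $\delta>\alpha_*$.]

\stage{C} The second walk.

For $\eta<\lambda$ and $n<\omega$ let
\[
f_{\eta,n}(\xi,\zeta)=\gamma_n\bigl(g(\xi,\zeta),\eta\bigr)
\]
when the right side is defined, and let $f_{\eta,n}(\xi,\zeta)=0$ otherwise.
\begin{enumerate}
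\item[$\circledast$] For each $\delta\in\W$ there are $\eta\in e_\delta$ and
$n<\omega$ such that $f_{\eta,n}$ attains $\delta$ on every $\bar t\in\bfT$.
\end{enumerate}
[Why? Suppose this fails for $\delta$. For each
$(\eta,n)\in e_\delta\times\omega$ choose $\bar t^{\eta,n}\in\bfT$ on which
$f_{\eta,n}$ does not attain $\delta$, and put
$t_\alpha=\bigcup_{\eta,n}t^{\eta,n}_\alpha$. As
$|e_\delta\times\omega|<\partial$ and $\partial$ is regular, $\bar t\in\bfT$.
By $\boxplus$, $g$ attains some $\gamma>\delta$ on $\bar t$, and hence attains
this same $\gamma$ on every $\bar t^{\eta,n}$. By $\odot_2$ for $\delta$ and
$\{\gamma\}$, there is $\eta\in e_\delta$ such that the walk from $\gamma$ to
$\eta$ visits $\delta$, say $\delta=\gamma_n(\gamma,\eta)$. So $f_{\eta,n}$
equals $\delta$ wherever $g$ equals $\gamma$. Thus $f_{\eta,n}$ attains
$\delta$ on $\bar t^{\eta,n}$, a contradiction.]

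\stage{D} The colouring.

In $\circledast$ we have $\eta<\delta$. So by Fodor's lemma one pair
$(\eta,n)$ serves for all $\delta$ in some stationary $X\subseteq\W$. Choose
$\pi:\lambda\to\sigma$ which maps $X$ onto $\sigma$, and define
\[
\bfc\{\zeta,\xi\}=\pi\bigl(f_{\eta,n}(\xi,\zeta)\bigr)
\qquad\text{for }\zeta<\xi<\lambda.
\]
Then $\pi\circ f_{\eta,n}$ attains every $j<\sigma$ on every $\bar t\in\bfT$.

Finally, let $j$ and the ordinals $\zeta^\iota_{\alpha,i}$ be as in
Definition~\ref{pr1}(a). The sets
$s_\alpha=\{\zeta^\iota_{\alpha,i}:\iota<2,\ i<\mathbf i_\iota\}$ are pairwise
disjoint and of size $<\partial$. A bounded subset of $\lambda$ meets at most
$\partial$ of them, so there is a strictly increasing $h:\lambda\to\lambda$
with $\langle s_{h(\alpha)}:\alpha<\lambda\rangle\in\bfT$. Let $\alpha<\beta$
witness that $\pi\circ f_{\eta,n}$ attains $j$ on this sequence. Then
$s_{h(\alpha)}\subseteq\beta$ and $s_{h(\beta)}\subseteq[\beta,\lambda)$, and
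$\bfc\{\zeta,\xi\}=j$ for all $\zeta\in s_{h(\alpha)}$ and
$\xi\in s_{h(\beta)}$. So $\alpha_0=h(\alpha)$ and $\alpha_1=h(\beta)$ satisfy
Definition~\ref{pr1}(b).
\end{proof}

\end{document}
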